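\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{frontmatter}

\title{Central charge in the scaling of the local quantum uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the local quantum uncertainty (LQU) between a block of $L$ spins and the adjacent spin in a transverse-field Ising chain of $n$ sites. At the critical point we prove its finite-size scaling law for periodic and open boundaries, with an error bound uniform in $L$ and $n$, and its low-temperature law. In all three cases the LQU is one minus a nearest-neighbor correlation, corrected by a term proportional to the central charge. We also obtain the thermodynamic limit at every field and show that its peak lies strictly inside the paramagnetic phase. For reflection-positive chains, integrable or not, we bound a weighted sum of the skew informations of the spin from both sides by ground-state energies.
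\end{abstract}

\end{frontmatter}

\section{Introduction}

Measures of quantum correlation have become standard probes of quantum phase transitions (QPTs)~\cite{Amico}. Pairwise entanglement and discord are singular at critical points~\cite{Osterloh,Sarandy,Huang}, while the entanglement entropy of a block measures the central charge $c$ of the underlying conformal field theory~\cite{Vidal,CC}. The local quantum uncertainty (LQU)~\cite{Girolami} is a discord-type measure built from the skew information~\cite{WY}. In spin chains it has mostly been evaluated for two sites~\cite{Karpat,Carrijo,Ye}. Coulamy, Warnes, Sarandy and Saguia~\cite{Coulamy} extended it to a block of $L$ spins and one further spin. They solved the quantum search Hamiltonian and treated open Ising chains of up to $48$ sites numerically. They left open whether the scaling of the LQU is related to $c$, and how it depends on boundary conditions and temperature. Since then, the skew information of subsystems has been computed with free-fermion methods~\cite{Maric}, and the equivalent R\'enyi-1 correlator of an operator deep inside a critical region has been found to decay with twice its scaling dimension~\cite{Divi}. The latter result does not cover a spin at the edge of the region, where the operator is one lattice spacing from the cut.

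Here we answer the three questions of Ref.~\cite{Coulamy} for the Ising chain. Let $Q$ be the LQU in a chain of $n$ spins, and put
\begin{equation}
\ell=L+1,\qquad \varphi=\pi\ell/n,\qquad M=\min(\ell,n-\ell)\ge1 .
\end{equation}
At the critical point we will prove that
\begin{align}
Q&=1-\frac2\pi-\frac{cv}{3n}\cot\varphi+O(M^{-2}) &&\text{(ring)},\label{ring}\\
Q&=1-\frac2\pi+\frac{1}{2n\sin\varphi}-\frac{cv}{6n}\cot\varphi+O(M^{-2}) &&\text{(open chain)},\label{open}\\
Q&=1-\frac2\pi-\frac{c}{3}\,T+O(T^2) &&\text{(infinite block, temperature $T$)}.\label{thermal}
\end{align}
Here $c=1/2$, the velocity is $v=2$, and the constants in the error terms are absolute. We will also find the thermodynamic limit of $Q$ at every field. The method is to use the canonical purification of the block as a trial state for a doubled chain. It applies to interacting chains too. For the Heisenberg antiferromagnet, it shows that the usual conformal form of the ground-state energy fixes the slope of $Q$ at $\ell=n/2$ in terms of $cv$. The Ising results use no input from field theory.

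\section{Local quantum uncertainty}

Let the block $A$ consist of the sites $1,\dots,L$, and let $B$ be the site $\ell=L+1$. In an open chain, site $1$ is an end of the chain. We write $\rho$ for the state of $R=AB$. The skew information of an observable $X$ is $\Tr\rho X^2-\Tr\rho^{1/2}X\rho^{1/2}X$. Its minimum over observables on $B$ with eigenvalues $\pm1$ is the LQU, which equals~\cite{Girolami}
\begin{equation}
Q=1-\lambda_{\max}(W),\qquad W_{ab}=\Tr\big(\rho^{1/2}\sigma^a_\ell\,\rho^{1/2}\sigma^b_\ell\big),\qquad a,b\in\{x,y,z\}.
\end{equation}

We need two properties of the real symmetric matrix $W$. The first involves the canonical purification $|\sqrt\rho\rangle=\sum_{ij}(\rho^{1/2})_{ij}|i\rangle|j\rangle$, a state of $R$ and a mirror copy of $R$~\cite{DF}. Its two marginals are $\rho$ and $\bar\rho$, where the bar denotes complex conjugation, and
\begin{equation}
W_{ab}=\langle\sqrt\rho\,|\,\sigma^a_\ell\otimes\bar\sigma^b_\ell\,|\sqrt\rho\rangle .\label{purif}
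\end{equation}

For the second, let the whole chain be in a pure state with Schmidt coefficients $s_i$, and let $\rho'$ be the state of the complement of $R$. For Hermitian $X$ on $R$ and $X'$ on the complement, we have $\langle X\otimes X'\rangle=\sum_{ij}s_is_jX_{ij}X'_{ij}$ in the Schmidt bases. Hence
\begin{equation}
2\langle X\otimes X'\rangle\le \Tr\big(\rho^{1/2}X\rho^{1/2}X\big)+\Tr\big(\rho'^{1/2}X'\rho'^{1/2}X'\big).\label{KLS}
\end{equation}
This is the inequality behind the reflection argument of Kennedy, Lieb and Shastry~\cite{KLS}.

\section{LQU for reflection-positive chains}\label{sec:rp}

Consider a ring of $n$ qubits with Hamiltonian
\begin{equation}
H=-\sum_j\sum_aJ_a\,\sigma^a_j\bar\sigma^a_{j+1}-\sum_j(\lambda\sigma^x_j+\lambda'\sigma^z_j),\qquad J_a\ge0,
\end{equation}
and suppose that its ground state is unique. This covers the Ising chain with $\lambda>0$ in any longitudinal field $\lambda'$. After every second spin is rotated by $\pi$ about the $y$ axis, it also covers the Heisenberg antiferromagnet with even $n$~\cite{LSM}. Let $e_n$ be the ground-state energy per site, and define
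\begin{equation}
w(\ell)=\sum_aJ_aW_{aa},\qquad b=\sum_aJ_a\langle\sigma^a_\ell\bar\sigma^a_{\ell+1}\rangle .
\end{equation}

The terms of $H$ supported in $R$ form a real operator $H_R$, and translation invariance gives $\langle H_R\rangle=\ell e_n+b$. Join $R$ to its mirror copy at both ends to form a ring of $2\ell$ sites. By Eq.~(\ref{purif}) and reflection symmetry, the energy of $|\sqrt\rho\rangle$ on this ring is $2(\ell e_n+b)-2w(\ell)$. It cannot be less than $2\ell e_{2\ell}$. This bounds $w(\ell)$ from above, and likewise $w(n-\ell)$. Since Eq.~(\ref{KLS}) gives $w(\ell)+w(n-\ell)\ge2b$, we obtain
\begin{equation}
(n-\ell)\,(e_{2n-2\ell}-e_n)\;\le\; w(\ell)-b\;\le\;\ell\,(e_n-e_{2\ell})\label{sandwich}
\end{equation}
for all $1\le\ell<n$.

At $\ell=n/2$ both bounds vanish. The purification then has the ground-state energy, so it is the ground state, a known consequence of reflection positivity~\cite{KLS,Sopenko}. Therefore
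\begin{equation}
W_{ab}=\langle\sigma^a_\ell\bar\sigma^b_{\ell+1}\rangle\qquad(\ell=n/2).\label{half}
\end{equation}

Now suppose that the chain is critical and that, for even $n$, its energy has the conformal form $e_n=e_\infty-\pi cv/(6n^2)+o(n^{-2})$~\cite{BCN,Affleck}. Let $\ell/n\to x\in(0,1)$ and $u=1-2x$. Equation~(\ref{sandwich}) becomes
\begin{equation}
u-\frac{u^2}{4(1-x)}+o(1)\;\le\;\frac{6n}{\pi cv}\,[w(\ell)-b]\;\le\; u+\frac{u^2}{4x}+o(1).\label{slope}
\end{equation}
The two bounds are tangent at $u=0$, so the slope there determines $cv$. For the Heisenberg chain with $J_a=1$, isotropy gives $Q=1-w/3$ and $b=-e_n$. The Bethe ansatz values $e_\infty=1-4\ln2$, $c=1$ and $v=2\pi$~\cite{Affleck,AD} then yield
\begin{equation}
Q=\frac43(1-\ln2)-\frac{\pi^2}{9n}\,[u+O(u^2)]+o(1/n).
\end{equation}

To close the gap in Eq.~(\ref{slope}), we may weight the energy density of the doubled ring by a slowly varying function $F>0$. Conformal field theory~\cite{BCN,FH} predicts that the ground-state energy is then
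\begin{equation}
e_\infty\sum_jF_j-cv\left[\frac1{24\pi}\int\frac{F'^2}{F}+\frac\pi6\Big(\int\frac1F\Big)^{-1}\right]+o(1/n).\label{QEI}
\end{equation}
Take $F=[1-\cos\varphi\cos(2\pi z/n)]/\sin^2\varphi$ on $R$, with $z$ measured from the center of $R$, and reflect it onto the copy. Then $F=1$ at both junctions, the bracket in Eq.~(\ref{QEI}) equals $(\varphi+\sin\varphi\cos\varphi)/(3n\sin^2\varphi)$, and $\int F=2n(\varphi-\sin\varphi\cos\varphi)/(\pi\sin^2\varphi)$. The trial energy is $e_n\sum_jF_j-2(w-b)$. Comparing the two energies gives $w-b\le(cv/3n)\cot\varphi+o(1/n)$. This bound is odd under $\ell\to n-\ell$, so Eq.~(\ref{KLS}) makes it an equality:
\begin{equation}
w(\ell)-b=\frac{cv}{3n}\cot\varphi+o(1/n).\label{cot}
\end{equation}
We do not prove Eq.~(\ref{QEI}) on the lattice, so for a general chain Eq.~(\ref{cot}) is conditional on it. For the Ising chain, the same weight leads to a complete proof in Section~\ref{sec:crit}.

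\section{The transverse field Ising model}\label{sec:ising}

We now take
\begin{equation}
H=-\sum_j\sigma^z_j\sigma^z_{j+1}-\lambda\sum_j\sigma^x_j,\qquad\lambda>0,
\end{equation}
with open or periodic boundaries. The QPT is at $\lambda=1$. Introduce the Majorana operators $\gamma_{2j-1}=(\prod_{i<j}\sigma^x_i)\sigma^z_j$ and $\gamma_{2j}=(\prod_{i<j}\sigma^x_i)\sigma^y_j$. Then $H=\frac12\sum_{jk}i^{\,j-k}h_{jk}\gamma_j\gamma_k$, where $h$ is the real symmetric $2n\times2n$ matrix with $h_{2j-1,2j}=\lambda$ and $h_{2j,2j+1}=1$. On the ring the ground state has even parity, and in that sector $h$ has the further entry $h_{2n,1}=-(-1)^n$. The ground state is Gaussian, with~\cite{LSM,Pfeuty}
\begin{equation}
\langle\gamma_j\gamma_k\rangle=\delta_{jk}+i^{\,j-k}K_{jk},\qquad K=\sgn h .
\end{equation}
Note that $K_{jk}=0$ when $j-k$ is even.

Let $m=2\ell$, let $K_1$ be the upper left $m\times m$ block of $K$, and put $S=(1-K_1^2)^{1/2}$. A real orthogonal transformation of $\gamma_1,\dots,\gamma_m$ brings $\rho$ to the form $\prod_p(1+i\nu_p\tilde\gamma_{2p-1}\tilde\gamma_{2p})/2$~\cite{Vidal}. In that basis $\Tr(\rho^{1/2}\tilde\gamma_j\rho^{1/2}\tilde\gamma_k)$ is diagonal, with entries $(1-\nu_p^2)^{1/2}$. Transforming back gives $\Tr(\rho^{1/2}\gamma_j\rho^{1/2}\gamma_k)=i^{\,j-k}S_{jk}$.

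The parity $\Pi=\prod_{j\le\ell}\sigma^x_j$ commutes with $\rho$, and $\rho$ is real, so $W$ is diagonal. Because $B$ is at the edge of $R$, we have $\gamma_m=i\Pi\sigma^z_\ell$ and $\gamma_{m-1}=-i\Pi\sigma^y_\ell$, and $\Pi$ drops out of $W_{zz}$ and $W_{yy}$. For $\sigma^x_\ell=i\gamma_{m-1}\gamma_m$ we use the imaginary-time Wick theorem, extended to singular $\rho$ by continuity, together with $S_{m-1,m}=0$. For all $n$, $L$ and $\lambda$ this gives
\begin{equation}
W_{zz}=S_{mm},\qquad W_{yy}=S_{m-1,m-1},\qquad W_{xx}=K_{m-1,m}^2+W_{yy}W_{zz}.\label{W}
\end{equation}

Now let $M\to\infty$ in any way. Shift the labels so that $m$ is the origin, and extend all matrices by zero to $\mathbb Z$. Then $h$ converges strongly to the matrix $h_\infty$ of the infinite chain. Zero is not an eigenvalue of $h_\infty$, so $\sgn h\to\sgn h_\infty$ strongly. Strong convergence of uniformly bounded self-adjoint operators survives compression and continuous functions. Hence $W$ has a limit, which is independent of the boundary conditions and of $\ell/n$.

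We may therefore evaluate the limit on rings with $n=2\ell$, where Eq.~(\ref{half}) applies. The nearest-neighbor correlations of the infinite chain~\cite{Pfeuty} give
\begin{equation}
W_{zz}\to g_1,\quad W_{yy}\to-g_{-1},\quad W_{xx}\to g_0^2-g_1g_{-1},\qquad
g_p=\frac1\pi\int_0^\pi\frac{\lambda\cos pk+\cos(p-1)k}{\Lambda_k}\,dk,
\end{equation}
with $\Lambda_k=(1+\lambda^2+2\lambda\cos k)^{1/2}$. The ground state has nonnegative amplitudes in the $\sigma^x$ basis, which implies $|\langle\sigma^y_j\sigma^y_{j+1}\rangle|\le\langle\sigma^z_j\sigma^z_{j+1}\rangle$, that is, $|g_{-1}|\le g_1$. The thermodynamic limit of the LQU is thus
\begin{equation}
Q_\infty(\lambda)=1-\max\{g_1,\;g_0^2-g_1g_{-1}\}.\label{Qinf}
\end{equation}
At $\lambda=1$ we find
\begin{equation}
(W_{xx},W_{yy},W_{zz})\to\Big(\frac{16}{3\pi^2},\frac2{3\pi},\frac2\pi\Big).\label{critvals}
\end{equation}
The last entry is strictly the largest. Consequently, at the critical point $Q=1-W_{zz}$ as soon as $M$ exceeds an absolute constant.

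To find the shape of $Q_\infty$, let $I_p=\pi^{-1}\int_0^\pi\sin^2k\,\cos^pk\,\Lambda_k^{-3}dk$ for $\lambda\ne1$. Then $I_0>0>I_1$, and differentiation gives $g_0'=I_0$, $g_1'=-\lambda I_0$ and $g_{-1}'=\lambda I_0+2I_1$. Therefore
\begin{equation}
(g_0^2-g_1g_{-1})'=I_0\,[2g_0-\lambda(g_1-g_{-1})]-2g_1I_1.\label{der}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
g_1-g_{-1}=\frac2\pi\int_0^\pi\frac{\sin^2k}{\Lambda_k}\,dk\le\Big(\frac2\pi\int_0^\pi\frac{\sin^2k}{\Lambda_k^2}\,dk\Big)^{1/2}=\min(1,1/\lambda).
\end{equation}
It follows that the derivative~(\ref{der}) always exceeds $g_1'$. It is also positive for $\lambda>1$, where $g_0>2/\pi$. The second branch in Eq.~(\ref{Qinf}) is the smaller one at $\lambda=1$ and the larger one as $\lambda\to\infty$. So the branches cross exactly once, at some $\lambda_*>1$.

Thus $Q_\infty$ increases up to $\lambda_*$, has a cusp there, and decreases afterwards. The peak marks a change of the optimal observable from $\sigma^z$ to $\sigma^x$, as was seen for two spins in Ref.~\cite{Karpat}, and it stays away from the QPT even for an infinite block. The QPT appears in the derivative, which near $\lambda=1$ is
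\begin{equation}
\frac{dQ_\infty}{d\lambda}=\lambda I_0=\frac1\pi\ln\frac1{|\lambda-1|}+O(1).
\end{equation}

\section{LQU at the critical point}\label{sec:crit}

We set $\lambda=1$ and derive Eqs.~(\ref{ring}) and (\ref{open}). The task is to compare $W_{zz}=S_{mm}$ with $b=\langle\sigma^z_\ell\sigma^z_{\ell+1}\rangle=K_{m,m+1}$.

We first reduce the ring to a tridiagonal problem. Reflection about the center of $R$ splits $h$ into even and odd parts $h^\pm$. Each is an $n\times n$ tridiagonal matrix with unit off-diagonal entries, and $R$ corresponds to its first $\ell$ sites. The only nonzero diagonal entries are $h^\pm_{11}=\pm1$ and $h^\pm_{nn}=\mp(-1)^n$. Conjugation by $\mathrm{diag}((-1)^j)$ takes $h^+$ to $-h^-$, so the two parts give the same values of $W_{zz}$ and $b$. We may thus replace $h$ by $h^+$.

In both geometries $h$ is now an $N\times N$ tridiagonal matrix, cut after site $m$. We assign it a wave number $q$ and site positions $x_j$ as follows:
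\begin{center}
\begin{tabular}{lccccccc}
\hline
 & $N$ & $m$ & $h_{11}$ & $h_{NN}$ & $q$ & $x_j$ & $\psi_k(j)$\\
\hline
open & $2n$ & $2\ell$ & $0$ & $0$ & $\pi/(N+1)$ & $j$ & $\sin kx_j$\\
ring & $n$ & $\ell$ & $1$ & $-(-1)^N$ & $\pi/N$ & $j-\frac12$ & $\cos kx_j$\\
\hline
\end{tabular}
\end{center}
The vectors $\psi_k$ with $k\in\frac\pi2+q(\mathbb Z+\frac12)$ span the space and satisfy $h\psi_k=2\cos k\,\psi_k$. The cut is at $x_c=x_m+\frac12$, and we define
\begin{equation}
\theta=qx_c,\qquad f(x)=\frac{1-\cos\theta\cos qx}{\sin^2\theta},\qquad \mu=\frac q{\sin\theta},\qquad\delta=f'(x_c)=q\cot\theta .
\end{equation}
Then $f(x_c)=1$ and $|\delta|\le\mu$. The product $\mu M$ lies between two positive absolute constants. Equations~(\ref{ring}) and (\ref{open}) are trivial for bounded $M$, so we may assume that $\mu$ is small.

Let $Y$ be the weighted version of $h$, with $Y_{j,j+1}=Y_{j+1,j}=f(x_j+\frac12)$, $Y_{11}=f(0)h_{11}$ and $Y_{NN}=f(\pi/q)h_{NN}$. Weights of this type are known from the sine-square deformation~\cite{Katsura} and from entanglement Hamiltonians~\cite{EP}. They leave the ground state unchanged, as we now check. Write $Y=(h-\cos\theta\,V)/\sin^2\theta$, where $V$ is weighted by $\cos qx$. Direct substitution gives
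\begin{equation}
V\psi_k=\cos(k+q/2)\,\psi_{k+q}+\cos(k-q/2)\,\psi_{k-q}.
\end{equation}
The coefficient vanishes whenever the two modes have energies of opposite sign, so $V$ commutes with $K$. For $|\kappa|<1$, the expansion of $\det(h-\kappa V)$ has one nonzero term in the open case and two nonzero terms of equal sign in the ring case. The symmetric matrix $K(h-\kappa V)$ is therefore invertible for $|\kappa|<1$. It is positive at $\kappa=0$, and hence on the whole interval. This shows that $KY=|Y|$.

We now repeat the argument of Section~\ref{sec:rp} at the one-particle level. Let $P$ project on the first $m$ sites, let $Y_1,Y_2$ be the diagonal blocks of $Y$ on the two sides of the cut, and let $E=|m\rangle\langle m|$. The doubled matrices are
\begin{equation}
\hat K=\begin{pmatrix}K_1&S\\S&-K_1\end{pmatrix},\qquad \hat Y=\begin{pmatrix}Y_1&E\\E&-Y_1\end{pmatrix}.
\end{equation}
Since $\hat K$ is orthogonal,
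\[
2\Tr K_1Y_1+2S_{mm}=\Tr\hat K\hat Y\le\Tr|\hat Y|=2\Tr P|\hat Y| .
\]
The last equality holds because exchanging the two copies, with a relative sign, takes $\hat Y$ to $-\hat Y$. Also, $KY=|Y|$ gives $\Tr K_1Y_1+b=\Tr P|Y|$. Hence $S_{mm}-b\le U_1$, where
\[
U_1=\Tr P|\hat Y|-\Tr P|Y| .
\]
The same construction on the other side gives $S'_{m+1,m+1}-b\le U_2$. If $X$ is the off-diagonal block of $K$, then $K^2=1$ implies $S=(XX^T)^{1/2}$ and $S'=(X^TX)^{1/2}$. The singular value decomposition of $X$ shows that $2b\le S_{mm}+S'_{m+1,m+1}$. Altogether,
\begin{equation}
-U_2\le W_{zz}-b\le U_1.\label{UU}
\end{equation}

To evaluate $U_1$, define for $\re y>0$
\begin{equation}
G_1=[(y+iY_1)^{-1}]_{mm},\qquad G_2=[(y+iY_2)^{-1}]_{m+1,m+1},\qquad r_a=\frac{1-G_a}{1+G_a}.
\end{equation}
The Schur complement formula gives $P(y+iY)^{-1}P=(y+iY_1+G_2E)^{-1}$. The trace of this matrix is $\Tr(y+iY_1)^{-1}+G_1'G_2/(1+G_1G_2)$, where the prime now denotes $d/dy$. For $\hat Y$ and real $y$, the same formula holds with $\bar G_1$ in place of $G_2$. Using $|Y|=\frac2\pi\int_0^\infty[1-y\re(y+iY)^{-1}]\,dy$, we find
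\begin{equation}
U_1=\frac2\pi\int_0^\infty\re\frac{y\,G_1'\,(G_2-\bar G_1)}{(1+G_1G_2)(1+|G_1|^2)}\,dy
=\frac2\pi\int_0^\infty\re\frac{y\,r_1'\,(r_2-\bar r_1)}{(1+r_1r_2)(1+|r_1|^2)}\,dy.\label{Uint}
\end{equation}
In the right half-plane $r_1$ is analytic, with $|r_1|\le1$ and $|1-r_1|\le2/\re y$. Cauchy's estimate therefore gives $y\,r_1'=O(1/(1+y))$ for $y>0$.

Put $y=2\sinh s$, $r_0=\tanh(s/2)$ and $\chi=(1-r_0^2)/(4\cosh^2s)$. In the Appendix we prove that, uniformly in $y>0$,
\begin{equation}
\begin{aligned}
r_1&=r_0-\delta\chi+\vartheta\,e^{-\pi y/2\mu}+O(\mathcal E),\\
r_2&=r_0+\delta\chi+\bar\vartheta\,e^{-\pi y/2\mu}+O(\mathcal E),
\end{aligned}
\qquad \mathcal E=\frac{\mu^2}{1+y}+\mu\,e^{-y/2\mu},\label{r}
\end{equation}
where $\vartheta$ is a constant of modulus one. The exponential terms are reflections from the two far ends. Our choice of $f$ makes them cancel in $r_2-\bar r_1=2\delta\chi+O(\mathcal E)$. In particular $r_2-\bar r_1=O(\mu)$, so the last denominator in Eq.~(\ref{Uint}) is bounded away from zero.

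We make three replacements in Eq.~(\ref{Uint}). Replacing $r_2-\bar r_1$ by $2\delta\chi$ costs $O(\int\mathcal E\,dy/(1+y))=O(\mu^2)$. Replacing the denominator by $(1+r_0^2)^2$ then costs $O(\mu^2)$, because $r_a-r_0=O(\mu+e^{-y/\mu})$ and $\chi$ is bounded and integrable. Finally, we replace $r_1'$ by $r_0'$. This also costs $O(\mu^2)$, by integration by parts, since $y\chi/(1+r_0^2)^2$ vanishes at $0$ and $\infty$ and has a bounded, integrable derivative. What remains is
\begin{equation}
U_1=\frac{4\delta}\pi\int_0^\infty\frac{y\,r_0'\,\chi}{(1+r_0^2)^2}\,dy+O(\mu^2)=\frac\delta\pi\int_0^\infty\frac{\sinh s}{\cosh^4s}\,ds+O(\mu^2)=\frac{\delta}{3\pi}+O(\mu^2).
\end{equation}
Exchanging the two sides reverses $\delta$, so $U_2=-\delta/(3\pi)+O(\mu^2)$. The bounds in Eq.~(\ref{UU}) therefore meet:
\begin{equation}
W_{zz}=b+\frac{q\cot\theta}{3\pi}+O(M^{-2}).\label{main}
\end{equation}

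Summing over the modes gives the bond correlation,
\begin{equation}
b=\frac1{n\sin(\pi/2n)}\quad\text{(ring)},\qquad b=\frac1{2n+1}\Big[\frac1{\sin(q/2)}-\frac1{\sin\theta}\Big]\quad\text{(open)}.
\end{equation}
On the ring $\theta=\varphi$, and on the open chain $\theta=\varphi+O(1/n)$. Since $Q=1-W_{zz}$ and $cv=1$, Eq.~(\ref{main}) proves Eqs.~(\ref{ring}) and (\ref{open}).

The error is uniform, so we may let $n\to\infty$ first. This gives
\begin{equation}
Q=1-\frac2\pi\mp\frac1{3\pi L}+O(L^{-2}),
\end{equation}
with the upper sign in the bulk and the lower sign for a block attached to an open end. At fixed $\varphi$ in the open chain, $n(Q-1+2/\pi)$ tends to $[2\tan(\varphi/2)+\cot(\varphi/2)]/6$. This function is strictly convex, with its minimum at $\cos\varphi=1/3$. The undefined concavity reported at $\lambda=1$ in Ref.~\cite{Coulamy} is thus absent from the scaling function. Similarly, since $1-2/\pi\approx0.363$, the maximum $Q\approx0.41$ found there can persist at large $n$ only within a bounded distance of the ends.

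Equation~(\ref{main}) also covers a second universality class. The XX ring $H=-\frac12\sum_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})$ with even $n$ has the fermion correlation matrix $(1+K)/2$~\cite{LSM}, where $K$ belongs to the critical Ising ring of $n/2$ spins. The derivation of Eq.~(\ref{W}), now with $m=\ell$, gives $W_{xx}=W_{yy}=S_{mm}$ and $W_{zz}=S_{mm}^2$. For even $\ell$ we get $Q=1-2/\pi-(2/3n)\cot\varphi+O(M^{-2})$. This is Eq.~(\ref{ring}) with the XX values $c=1$ and $v=2$.

\section{LQU at finite temperature}

In the Gibbs state of the infinite critical Ising chain, Eq.~(\ref{W}) holds with $K=\tanh(h_\infty/T)$. The block $K_1$ is then a Toeplitz matrix with symbol $\tanh\epsilon_k$, where $\epsilon_k=(2/T)\cos k$. We start from the identity
\[
\sqrt{1-x^2}=1-\frac2\pi\int_0^1\frac{x^2\sqrt{1-t^2}}{1-t^2x^2}\,dt,\qquad |x|\le1 .
\]
Odd powers of $K_1$ have zero diagonal. Setting $t=\tanh\tau$, we therefore obtain
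\begin{equation}
W_{zz}=\frac2\pi+\frac2\pi\int_0^\infty\frac{1-u_m(\tau)}{\sinh^2\tau}\,d\tau,\qquad u_m=[(\cosh\tau-K_1\sinh\tau)^{-1}]_{mm}.
\end{equation}
By Szeg\H{o}'s theorem~\cite{GS}, the corner entry of the inverse of a Toeplitz matrix with positive continuous symbol $a(k)$ tends to $\exp[-\frac1{2\pi}\int_0^{2\pi}\ln a(k)\,dk]$. Since $|1-u_m|\le\cosh\tau-1$, we may let $L\to\infty$ under the integral. After symmetrizing under $k\to k+\pi$, we find at every temperature
\begin{equation}
W_{zz}=\frac2\pi+\frac2\pi\int_0^\infty\frac{1-e^{-\mathcal I(\tau)}}{\sinh^2\tau}\,d\tau,\qquad
\mathcal I(\tau)=\frac1{4\pi}\int_0^{2\pi}\ln\Big(1+\frac{\sinh^2\tau}{\cosh^2\epsilon_k}\Big)dk .
\end{equation}

The logarithm is a second difference of $\ln\cosh$ with step $\tau$. Hence $\mathcal I(\tau)=\int_{-\tau}^\tau(\tau-|z|)\Phi(z)\,dz$, where
\begin{equation}
\Phi(z)=\frac1{2\pi}\int_{-2/T}^{2/T}\frac{\sech^2(\epsilon+z)}{\sqrt{4T^{-2}-\epsilon^2}}\,d\epsilon=\frac T{2\pi}+O\big(T^2(1+z^2)\big)\qquad(T\le1).
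\end{equation}
For $|z|>1/(2T)$ this estimate follows from $0\le\Phi\le1/2$. For smaller $|z|$, the range $|\epsilon|>1/T$ contributes $O(e^{-1/T})$, and in the remaining range the inverse square root is $T/2+O(T^3\epsilon^2)$.

It follows that $1-e^{-\mathcal I}=T\tau^2/(2\pi)+O(T^2\tau^2(1+\tau^6))$. Since $\int_0^\infty\tau^2\,d\tau/\sinh^2\tau=\pi^2/6$, we get $W_{zz}=2/\pi+T/6+O(T^2)$. As $T\to0$, $K$ tends strongly to $\sgn h_\infty$, so $W$ tends to the values in Eq.~(\ref{critvals}). Thus $Q=1-W_{zz}$ at low temperature, which proves Eq.~(\ref{thermal}).

\section{Conclusion}

We have obtained the block LQU of the Ising chain in the thermodynamic limit at every field, and its critical scaling with block size, system size and temperature. The three critical laws have a common form. The conformal entropy $\mathcal S$ of $R$ is, up to constants, $\frac c3\ln(n\sin\varphi)$ on the ring, $\frac c6\ln(n\sin\varphi)$ on the open chain, and $\pi cT\ell/(3v)$ for a long thermal block~\cite{CC}. Within their error terms, Eqs.~(\ref{ring})--(\ref{thermal}) all read
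\begin{equation}
Q=1-\langle\sigma^z_\ell\sigma^z_{\ell+1}\rangle-\frac v\pi\,\frac{d\mathcal S}{d\ell}.
\end{equation}
By Eq.~(\ref{purif}), the last term is the shift of the bond energy at the junction of the canonical purification. An energy shock proportional to the derivative of the entropy has been predicted for such purifications in semiclassical gravity~\cite{Bousso} and checked to first order in holography~\cite{PS}. Our results prove a lattice counterpart of that relation.

For interacting reflection-positive chains, Eq.~(\ref{sandwich}) is exact, and the slope at half size follows from the conformal ground-state energy. The full profile~(\ref{cot}) remains unproved for those chains. The crossover at $LT$ of order one is also left open.

\appendix
\section{Estimate of the reflection coefficients}

We prove Eq.~(\ref{r}). Throughout, $\mu$ is small and all constants are independent of $n$, $\ell$ and $y>0$.

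\emph{The weight.} From the definition of $f$,
\begin{equation}
f\ge\tfrac12,\quad |f'|\le\mu f,\quad f'^2\le2\mu^2f,\quad|f''|\le\mu^2,\quad|f'''|\le\mu^3,\quad\int_0^{x_c}\frac{dx}f=\frac\pi{2\mu}.
\end{equation}
So $\alpha=\ln f$ satisfies $|\alpha'|\le\mu$, $|\alpha''|\le3\mu^2$ and $|\alpha'''|\le8\mu^3/f$.

Define $D_j$ for $-1\le j\le m$ by $D_m=f(x_m)$ and $D_jD_{j+1}=f(x_j+\frac12)^2$. The numbers $\beta_j=\ln[D_j/f(x_j)]$ obey
\[
\beta_j+\beta_{j+1}=2\alpha(x_j+\tfrac12)-\alpha(x_j)-\alpha(x_{j+1}).
\]
The right side is $O(\mu^2)$, and its total variation is $O(\int|\alpha'''|)=O(\mu^2)$. Its alternating sums are therefore $O(\mu^2)$, so $\beta_j=O(\mu^2)$. With $\delta_j=\ln(D_j/D_{j-1})$, it follows that
\begin{equation}
\begin{gathered}
\delta_j=O(\mu),\qquad\delta_j-\delta_{j-1}=O(\mu^2),\qquad\delta_m=\delta+O(\mu^2),\\
D_j\ge\tfrac13,\qquad \ln D_m=-\frac\delta2+O(\mu^2),\qquad\sum_{j=1}^m\frac1{D_j}=\frac\pi{2\mu}+O(1).
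\end{gathered}\label{D}
\end{equation}
Eliminating the sites one at a time by Schur complements gives the continued fraction
\begin{equation}
G_1=\frac{z_m}{D_m},\qquad z_j=\frac1{\eta_j+z_{j-1}},\qquad\eta_j=\frac y{D_j},\qquad z_0=\frac{iY_{11}}{D_1}.\label{cf}
\end{equation}

\emph{A slowly varying solution.} For $\eta>0$, define $s(\eta)$ by $\eta=2\sinh s$, and let $t=\tanh s$ and $p=t(1-t)/2$. Put $\zeta_j=\exp[-s(\eta_j)+\delta_jp(\eta_j)]$. Then $\ln[\zeta_j(\eta_j+\zeta_{j-1})]=\mathcal R(\eta_j,\delta_j,\delta_{j-1})$, where
\[
\mathcal R(\eta,a,a')=-s(\eta)+a\,p(\eta)+\ln\big(\eta+\exp[-s(\eta e^a)+a'p(\eta e^a)]\big).
\]
At $a=a'=0$ we have $\mathcal R=0$ and $(\partial_a+\partial_{a'})\mathcal R=p\,(1+e^{-2s})-te^{-2s}=0$. Since $\eta\,\partial_\eta s=t$ and $\eta\,\partial_\eta t=t(1-t^2)$, all first and second derivatives of $\mathcal R$ in $a,a'$ are $O(t)$ for $|a|,|a'|\le1$. Taylor's formula and Eq.~(\ref{D}) give
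\[
|\mathcal R(\eta_j,\delta_j,\delta_{j-1})|\le C\mu^2\frac{\eta_j}{\eta_j+2}.
\]

Let $\xi_j>0$ solve the recursion in Eq.~(\ref{cf}) with $\xi_0=\zeta_0$. As long as $\xi_{j-1},\zeta_{j-1}\le2$,
\[
\Big|\ln\frac{\xi_j}{\zeta_j}\Big|\le\frac2{\eta_j+2}\Big|\ln\frac{\xi_{j-1}}{\zeta_{j-1}}\Big|+C\mu^2\frac{\eta_j}{\eta_j+2}.
\]
Because $\zeta_j\le e^{O(\mu)}$, induction gives $|\ln(\xi_j/\zeta_j)|\le C\mu^2$ and $\xi_j\le2$ for all $j$. Set $\Gamma=\xi_m/D_m$. By Eq.~(\ref{D}), $\ln\Gamma=-s+\frac\delta2(1-t^2)+O(\mu^2)$, with $s$ and $t$ now evaluated at $y$. Since $1-r_0^2=O(1/(1+y))$,
\begin{equation}
\tilde r\equiv\frac{1-\Gamma}{1+\Gamma}=r_0-\delta\chi+O\Big(\frac{\mu^2}{1+y}\Big).\label{rt}
\end{equation}

\emph{The reflection from the far end.} Let $\omega_j=(\xi_j-z_j)/(\xi_j+z_j)$ and $k_j=\eta_j/\xi_{j-1}$. As $\re z_j\ge0$ and $\re z_0=0$, we have $|\omega_j|\le1=|\omega_0|$. Direct substitution gives the exact relations
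\begin{equation}
r_1=\frac{\tilde r+\omega_m}{1+\tilde r\omega_m},\qquad \frac1{\omega_j}=-\frac{1+k_j}{\omega_{j-1}}-k_j.\label{om}
\end{equation}

First let $y\le y_0$, where $y_0$ is a small absolute constant. With $Z_j=\prod_{i=1}^j(1+k_i)$, the linear recursion has the solution
\[
\frac{(-1)^m}{\omega_mZ_m}=\frac1{\omega_0}-\sum_{j=1}^m(-1)^j\frac{k_j}{Z_j}.
\]
The positive terms $k_j/Z_j=Z_{j-1}^{-1}-Z_j^{-1}$ are $O(y)$ and add up to at most $1$. The ratio of consecutive terms is $1+O(y+\mu)$. Pairing them shows that the alternating sum is $O(y+\mu)$.

Moreover $\xi_j=1+O(y+\mu^2)$. Equations~(\ref{D}) and (\ref{cf}) then give
\[
\ln Z_m=\frac{\pi y}{2\mu}\,[1+O(y+\mu)]\ge \frac y\mu,\qquad \omega_0=\frac{1-ih_{11}}{1+ih_{11}}+O(y+\mu).
\]
Since $(y+\mu)(1+y/\mu)e^{-y/\mu}=O(\mu e^{-y/2\mu})$, we obtain
\[
\omega_m=\vartheta\,e^{-\pi y/2\mu}+O(\mu e^{-y/2\mu}),\qquad\vartheta=(-1)^m\frac{1-ih_{11}}{1+ih_{11}}.
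\]
In this range $\tilde r=O(y+\mu)$, so $r_1=\tilde r+\omega_m+O(\mu e^{-y/2\mu})$. With Eq.~(\ref{rt}), this is the first line of Eq.~(\ref{r}).

Now let $y>y_0$. Two steps of the recursion in Eq.~(\ref{om}) give
\[
\frac1{\omega_{j+1}}=\frac{(1+k_j)(1+k_{j+1})}{\omega_{j-1}}+k_jk_{j+1}+k_j-k_{j+1}.
\]
As $|\omega_{j-1}|\le1$, this implies $|\omega_{j+1}|\le|\omega_{j-1}|/[1+2\min(k_j,k_{j+1})]$. We have $x_c\ge1/\mu$, and the sites within distance $1/\mu$ of the cut have $D_j\le3$ and hence $k_j\ge y/6$. Therefore
\[
|\omega_m|\le(1+y/3)^{-1/(3\mu)}=O\Big(\frac{\mu^2}{1+y}\Big).
\]
The term $e^{-\pi y/2\mu}$ obeys the same bound, and $r_1=\tilde r+O(|\omega_m|)$. So the first line of Eq.~(\ref{r}) holds in this range too.

\emph{The other side.} The reflection $x\to\pi/q-x$ exchanges the two sides and sends $\theta$ to $\pi-\theta$. It preserves $\mu$ and reverses $\delta$. The constant $\vartheta$ is replaced by $(-1)^{N-m}(1-ih_{NN})/(1+ih_{NN})$. For the open chain both constants equal $1$. For the ring they are $-i(-1)^m$ and $i(-1)^m$. In both cases they are complex conjugates, which gives the second line of Eq.~(\ref{r}).

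\end{document}
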